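\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{note}{Remark}

\DeclareMathOperator{\rk}{rk}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Classification of stably multiplicity-free fusion products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple Lie group we classify the fusion products that remain multiplicity-free when both weights and the level are multiplied by an arbitrary positive integer. For all other fusion products we find the exact order of growth of the largest multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected simple complex Lie group of rank $r$, and $K$ a maximal compact subgroup. Let $\Phi$ be the root system, $W$ the Weyl group, $\alpha_1,\dots,\alpha_r$ the simple roots (numbered as in Bourbaki), and $\theta$ the highest root. We identify weights and coweights by means of the invariant form with $(\theta,\theta)=2$. The dominant weights $\lambda$ with $(\lambda,\theta)\leqslant k$ form a basis $P_k$ of the fusion ring, or Verlinde ring, of level $k$ \cite{Be}. We write $\lambda*\mu=\sum_{\nu\in P_k}N_{\lambda\mu}^{\nu}\,[\nu]$ for the product in this ring. The numbers $\lambda_0=k-(\lambda,\theta)$ and $\lambda_i=(\lambda,\alpha_i^\vee)$, $1\leqslant i\leqslant r$, are the \emph{labels} of $\lambda$.

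\begin{definition}
The product of $\lambda,\mu\in P_k$ is stably multiplicity-free if, for every $m\geqslant1$, all coefficients of the product $(m\lambda)*(m\mu)$ at level $mk$ are at most $1$.
\end{definition}

For ordinary tensor products this property means that a double flag variety $G/P\times G/Q$ is spherical. Such varieties were found by Littelmann \cite{Lit} for maximal parabolic subgroups and by Stembridge \cite{St} in general. Panyushev \cite{Pan} expressed the complexity of $G/P\times G/Q$ through a linear representation, and Ponomareva \cite{Pon} used this to list the cases of complexity at most $1$. Here we solve the classification problem for fusion products. The answer is larger than for tensor products. For instance, the groups $G_2$, $F_4$ and $E_8$ have no nontrivial spherical double flag varieties, but each of them has nontrivial stably multiplicity-free fusion products.

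The answer is stated in terms of conjugacy classes. Let $\mathcal A$ be the closed fundamental alcove, so that $P_k\subset k\mathcal A$. For $a\in\mathcal A$ let $C_a$ and $K_a$ be the conjugacy class and the centralizer of $\exp(2\pi i a)$ in $K$. The group $K_a$ is connected, with root system $\Phi_a=\{\alpha\in\Phi\mid\alpha(a)\in\mathbb Z\}$. If $a=\lambda/k$, then the Dynkin diagram of $\Phi_a$ consists of those nodes of the extended diagram where $\lambda$ has label $0$.

\begin{definition}
Let $S$ be a principal isotropy group of $K$ in $C_a\times C_b$. The complexity of the pair $(a,b)$ is
\[
c(a,b)=\tfrac12\bigl(\dim (C_a\times C_b)/K-r+\rk S\bigr).
\]
\end{definition}

\begin{note}
This number depends only on the conjugacy classes of the subgroups $K_a$ and $K_b$. It is the complexity of $C_a\times C_b$ as a quasi-Hamiltonian manifold \cite{AMM,Kn2}, and $-2c(a,b)$ is the homogeneity rank in the sense of \cite{Pu}. So we also classify the multiplicity-free quasi-Hamiltonian products of two conjugacy classes. The proofs do not use quasi-Hamiltonian geometry.
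\end{note}

We shall see that $c(a,b)$ is a nonnegative integer, and Theorem~\ref{formula} computes it by counting roots. It governs fusion products in the following way.

\begin{theorem}\label{main}
Let $\lambda,\mu\in P_k$ and $c=c(\lambda/k,\mu/k)$. There are positive constants $C,C'$, depending only on $G$, such that the following holds.

1) If $c=0$, then $\lambda*\mu$ is multiplicity-free.

2) All coefficients of $\lambda*\mu$ are at most $C'k^c$.

3) If all nonzero labels of $\lambda$ and $\mu$ are at least $sC$, where $s$ is a positive integer, then some coefficient of $\lambda*\mu$ is at least $\binom{s+c}{c}$.

In particular, the largest coefficient of $(m\lambda)*(m\mu)$ has exact order $m^c$, and $\lambda*\mu$ is stably multiplicity-free if and only if $c=0$.
\end{theorem}

Thus the condition $c=0$ also decides whether a single product is multiplicity-free, once its nonzero labels are at least $C$. Products with small labels can be multiplicity-free without being stably so, and we do not classify these.

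For classical groups we describe $K_a$ up to isogeny by its \emph{factors}. In $SU(n)$ it is given by a partition of $n$. In $Sp(n)$, $SO(2n+1)$ and $SO(2n)$ it is the product of several unitary groups $U(l)$ with
\[
Sp(p)\times Sp(q),\qquad SO(2p)\times SO(2q+1),\qquad SO(2p)\times SO(2q),
\]
respectively. The ranks of the factors add up to $n$, factors of rank $0$ are omitted, and $SO(2)=U(1)$. We write $U(n)'$ for the image of $U(n)\subset SO(2n)$ under conjugation by a reflection. For exceptional groups we give the type of $\Phi_a$; a tilde marks short roots. If $K_a=K$, then $c(a,b)=0$ for all $b$, so we assume that $K_a$ and $K_b$ are proper subgroups.

\begin{theorem}\label{classical}
Let $G$ be classical. Then $c(a,b)=0$ if and only if the pair $(K_a,K_b)$ occurs in Table~\ref{tab}, possibly after interchanging its members and applying one diagram automorphism to both of them.
\end{theorem}

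\begin{table}[ht]
\small
\begin{tabular}{|c|l|l|}
\hline
$K$ & \multicolumn{1}{c|}{$K_a$} & \multicolumn{1}{c|}{$K_b$}\\
\hline\hline
$SU(n)$ & $(n-1,1)$ & arbitrary\\
 & $(n-2,2)$ & three parts\\
 & two parts & two parts, or three parts including a $1$\\
\hline
$Sp(n)$ & $Sp(n-1)\times Sp(1)$ & at most two unitary factors\\
$n\geqslant2$ & $Sp(n-1)\times U(1)$ & at most one unitary factor\\
 & $Sp(n-2)\times Sp(2)$ & $Sp(n-l)\times U(l)$\\
 & $Sp(p)\times Sp(q)$ & $Sp(p')\times Sp(q')$, \ $Sp(p')\times Sp(q')\times U(1)$,\\
 & & $Sp(n-2)\times U(1)^2$, \ $U(n)$,\\
 & & $Sp(n-l)\times U(l)$ with $l\leqslant3$\\
 & $U(n)$ & $U(n)$\\
\hline
$SO(2n+1)$ & $SO(2n)$ & arbitrary\\
$n\geqslant3$ & $SO(2n-1)\times U(1)$ & $SO(2q+1)\times U(l)$\\
 & $SO(2p)\times SO(2q+1)$, \ $U(n)$ & $SO(2p')\times SO(2q'+1)$, \ $U(n)$\\
\hline
$SO(2n)$ & $SO(2n-2)\times U(1)$ & $SO(2q)\times U(l)$, \ $U(l)\times U(l')$\\
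$n\geqslant4$ & $U(n)$ & $U(n-1)\times U(1)$, \ $SO(2n-4)\times U(1)^2$,\\
 & & $SO(2n-2l)\times U(l)$ with $l\leqslant3$\\
 & $SO(2p)\times SO(2q)$, \ $U(n)$ & $SO(2p')\times SO(2q')$, \ $U(n)$, \ $U(n)'$\\
\hline
\end{tabular}
\medskip
\caption{pairs of centralizers of complexity $0$ in classical groups}
\label{tab}
\end{table}

\begin{theorem}\label{exceptional}
Let $G$ be exceptional. Then $c(a,b)=0$ exactly for the following unordered pairs $(\Phi_a,\Phi_b)$.

1) For $G_2$: $A_2$ with any nonempty subsystem, and $(A_1\tilde A_1,A_1\tilde A_1)$.

2) For $F_4$: $B_4$ with any subsystem having at least four positive roots, and $(C_3A_1,C_3A_1)$.

3) For $E_6$: both subsystems are among $D_5$, $A_5A_1$; or $D_5$ with one of $A_5$, $D_4$, $A_4A_1$.

4) For $E_7$: both subsystems are among $E_6$, $D_6A_1$, $A_7$; or $E_6$ with one of $D_6$, $A_6$.

5) For $E_8$: both subsystems are among $E_7A_1$, $D_8$.
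\end{theorem}

The pairs of Levi subgroups in these lists are those of \cite{St}, and we use that result. If only $K_b$ is a Levi subgroup, then by \cite{HW} the condition $c(a,b)=0$ says that the flag variety $K/K_b$ is spherical under the complexification of $K_a$. Spherical actions of this kind appear in \cite{HNOO,AP1,AP2}. Our proofs do not depend on those classifications.

In Section~2 we realize fusion multiplicities inside spaces of sections on a homogeneous space $G/H$ and work out several decompositions. In Section~3 we show that $G/H$ has complexity $c(a,b)$ and compute this number from the roots. Sections~4 and~5 contain the proofs of Theorems~\ref{classical} and~\ref{exceptional}.

\section{Decomposition of fusion products}

Put $\alpha_0=-\theta$, and for $0\leqslant i\leqslant r$ let $e_i,f_i\in\mathfrak g$ be root vectors of weights $\alpha_i,-\alpha_i$. Let $V(\nu)$ be the irreducible $G$-module of highest weight $\nu$. For $\lambda,\mu\in P_k$ and any dominant $\nu$ put
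\[
F(\lambda,\mu;\nu)=\{v\in V(\nu)\text{ of weight }\mu-\lambda\mid e_i^{\lambda_i+1}v=0,\ 0\leqslant i\leqslant r\}.
\]
For a vector of this weight the conditions $e_i^{\lambda_i+1}v=0$ and $f_i^{\mu_i+1}v=0$ are equivalent: both say that $v$ involves only $\mathfrak{sl}_2$-modules of highest weight at most $\lambda_i+\mu_i$. The following formula was conjectured by Walton \cite{Wa}. In \cite{FF} the condition for $i=0$ is written in the second form.

\begin{theorem}[\cite{FF}]\label{ff}
If $\lambda,\mu,\nu\in P_k$, then $N_{\lambda\nu}^{\mu}=\dim F(\lambda,\mu;\nu)$.
\end{theorem}

The number $N_{\lambda\nu}^{\mu}$ is the coefficient of $[\nu]$ in $\lambda^**\mu$, where $\lambda^*=-w_0\lambda$. Replacing $\lambda$ by $\lambda^*$ permutes the labels and preserves the conjugacy class of $K_{\lambda/k}$. So it suffices to prove Theorem~\ref{main} for the numbers $\dim F(\lambda,\mu;\nu)$, $\nu\in P_k$.

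\subsection{The subgroup $H$}

Let $a=\lambda/k$, $b=\mu/k$, $I=\{i\mid\lambda_i=0\}$, $J=\{j\mid\mu_j=0\}$. Recall that an affine root $\alpha+m$ ($\alpha\in\Phi$, $m\in\mathbb Z$) does not change sign on $\mathcal A$. In particular, $|\alpha(b-a)|\leqslant1$ for all $\alpha\in\Phi$. Put
\[
R=\{\alpha\in\Phi_a\cup\Phi_b\mid\alpha(b-a)\geqslant0\},\qquad
\mathfrak h=\mathfrak t\oplus\bigoplus_{\alpha\in R}\mathfrak g_\alpha ,
\]
where $\mathfrak t$ is the Cartan subalgebra.

\begin{lemma}\label{subalgebra}
The space $\mathfrak h$ is the Lie algebra generated by $\mathfrak t$, the $e_i$ with $i\in I$, and the $f_j$ with $j\in J$.
\end{lemma}

\begin{proof}
A root lies in $R$ if and only if it is the linear part of an affine root $\varphi$ with $\varphi(a)\leqslant0\leqslant\varphi(b)$, since such a $\varphi$ must vanish at $a$ or at $b$. Hence $R$ is closed under addition of roots, and $\mathfrak h$ is a subalgebra containing the listed elements. If $\varphi$ is positive, then $\varphi(a)=0$, so $\varphi$ is a positive root of the finite subsystem with simple roots indexed by $I$. If $\varphi$ is negative, then $\varphi(b)=0$, so it is a negative root of the subsystem indexed by $J$. Thus the listed elements generate $\mathfrak h$.
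\end{proof}

Let $H\subseteq G$ be the connected algebraic subgroup with Lie algebra $\mathfrak h$. It depends only on $I$ and $J$. By Lemma~\ref{subalgebra}, every nonzero vector in $F(\lambda,\mu;\nu)$ is an $H$-eigenvector of weight $\mu-\lambda$.

\begin{lemma}\label{overlap}
Let $\alpha\in\Phi_a\cap\Phi_b$ and $\alpha(a)\ne\alpha(b)$. If $\beta$ is a root outside $\Phi_a\cup\Phi_b$, then $\beta\pm\alpha$ are not roots. In particular, $(\beta,\alpha)=0$.
\end{lemma}

\begin{proof}
The values at $a$ and $b$ of a root outside $\Phi_a\cup\Phi_b$ have the same integer part. This cannot hold for both $\beta$ and $\beta\pm\alpha$.
\end{proof}

\subsection{Growth of multiplicities}

The complexity $c(Z)$ of a variety $Z$ with an action of a connected reductive group is the transcendence degree of the field of rational functions invariant under a Borel subgroup.

\begin{theorem}\label{growth}
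Assertions 1)--3) of Theorem~\ref{main} hold for $\lambda^**\mu$ with $c=c(G/H)$.
\end{theorem}

\begin{proof}
The space of $H$-eigenvectors of a given weight in $V(\nu)$ has dimension at most $1$ if $c=0$ \cite{VK}. In general its dimension is $O((1+|\nu|)^c)$, uniformly in the weight \cite{Ti1}. There are finitely many pairs $(I,J)$, so 1) and 2) follow.

For 3), consider the Cox ring $\bigoplus_\nu V(\nu)$ of the flag variety $G/B$. It is a domain, and the $e_i$ act on it by derivations. Therefore
\begin{equation}\label{mult}
F(\lambda,\mu;\nu)\cdot F(\lambda',\mu';\nu')\subseteq F(\lambda+\lambda',\mu+\mu';\nu+\nu'),
\end{equation}
where the levels are added. Let $\eta$ be the dominant conjugate of $\mu-\lambda$, and $u\in V(\eta)$ an extremal vector of weight $\mu-\lambda$. The largest power of $e_i$ not killing $u$ is $\max(0,\lambda_i-\mu_i)$. Hence
\begin{equation}\label{extremal}
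0\ne u\in F(\lambda,\mu;\eta),\qquad (\eta,\theta)=k\max_{\alpha\ \mathrm{long}}\alpha(b-a)\leqslant k .
\end{equation}

The field $\mathbb C(G/B)^H$ has transcendence degree $c$. Write a transcendence basis over a common denominator defined by an $H$-stable divisor. We obtain $H$-eigenvectors $v_0,\dots,v_c$ of one weight $\chi$ in one module $V(\nu^\circ)$ such that the ratios $v_j/v_0$, $j\geqslant1$, are algebraically independent. Let $\lambda_i^\circ$ be the largest exponent $d$ such that $e_i^dv_j\ne0$ for some $j$, and put $\mu_i^\circ=\lambda_i^\circ+(\chi,\alpha_i^\vee)$. By $\mathfrak{sl}_2$-theory these integers are nonnegative, $\lambda^\circ_i=0$ for $i\in I$, and $\mu^\circ_j=0$ for $j\in J$. They are the labels of two weights $\lambda^\circ,\mu^\circ$ of a common level $k^\circ$ with $\mu^\circ-\lambda^\circ=\chi$, and all $v_j$ lie in $F(\lambda^\circ,\mu^\circ;\nu^\circ)$.

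We claim that one can arrange $\nu^\circ\in P_{k^\circ}$. If the inequality in \eqref{extremal} is strict, multiply all $v_j$ by $u^t$ and add $t(\lambda,\mu,\eta)$ to $(\lambda^\circ,\mu^\circ,\nu^\circ)$, with $t$ large. Otherwise there is a long root $\alpha$ with $\alpha(b-a)=1$, and then $\alpha\in\Phi_a\cap\Phi_b$. Let $\beta\ne\alpha$ be a root with $(\beta,\alpha)>0$. By Lemma~\ref{overlap}, $\beta\in\Phi_a\cup\Phi_b$. Also $\beta(b-a)=1-(\alpha-\beta)(b-a)\geqslant0$, so $\beta\in R$. Thus the $v_j$ are killed by the nilradical of the parabolic subalgebra defined by $\alpha^\vee$, and they lie in the highest eigenspace of $\alpha^\vee$. It follows that
\[
(\nu^\circ,\theta)=(\mu^\circ-\lambda^\circ,\alpha)=k^\circ\alpha(b)-k^\circ\alpha(a)=k^\circ .
\]
The middle equality holds because the affine roots $\alpha-\alpha(a)$ and $\alpha-\alpha(b)$ are combinations of the simple affine roots indexed by $I$ and $J$, respectively. This proves the claim.

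Fix such data once for each pair $(I,J)$, and let $C\geqslant1$ bound all labels of all $\lambda^\circ,\mu^\circ$. Under the hypothesis of 3), the weights $\lambda-s\lambda^\circ$ and $\mu-s\mu^\circ$ have nonnegative labels and common level $k-sk^\circ$. Let $u'\in V(\eta')$ be the vector \eqref{extremal} for this pair ($u'=1$ if the level is $0$). The products of $u'$ with the $\binom{s+c}{c}$ monomials of degree $s$ in $v_0,\dots,v_c$ are linearly independent. By \eqref{mult} they lie in $F(\lambda,\mu;s\nu^\circ+\eta')$, and $s\nu^\circ+\eta'\in P_k$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\alpha_j$ have coefficient $2$ in $\theta$, let $a$ be the corresponding vertex of $\mathcal A$, and suppose that $\lambda=ka$ is a weight. For $\mu=\lambda$ the group $H$ is the symmetric subgroup with root system $\Phi_a$. We have $\lambda_j(\alpha_j,\alpha_j)=k$, while $(\chi,\alpha_j)\leqslant k$ for all weights $\chi$ of $V(\nu)$, $\nu\in P_k$. Hence $e_j^{\lambda_j+1}$ kills the zero weight space, and
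\[
\lambda^**\lambda=\sum_{\nu\in P_k,\ V(\nu)^H\ne0}[\nu].
\]
For these classes the description of $\lambda^**\lambda$ by functions on $C_a$, familiar in the limit of large level \cite{FFFS}, is exact.
\end{example}

\begin{example}
Let $G=Spin_{2n+1}$ and $\lambda=k\omega_n$ at level $k$, so that $K_a=SO(2n)$. Let $\mu=\sum x_i\ve_i\in P_k$ be arbitrary. Then $\lambda*\mu$ is the sum, with coefficients $1$, of the weights $\nu=\sum z_i\ve_i$ such that $z_i+x_i-k/2\in\mathbb Z$ and
\[
\min(x_1,k-x_1)\geqslant\tfrac k2-z_n\geqslant x_2\geqslant\tfrac k2-z_{n-1}\geqslant\dots\geqslant x_n\geqslant\bigl|\tfrac k2-z_1\bigr| .
\]
Indeed, multiplication by the invertible element $[k\omega_1]$ fixes $\lambda$ and replaces $x_1$ by $k-x_1$, so we may take $x_1\leqslant k/2$. Then the condition $e_n^{k+1}v=0$ in the definition of $F(\lambda,\nu;\mu)$ holds for weight reasons. The other conditions say that $v$ is a highest vector for the subalgebra $\mathfrak{so}_{2n}$ with simple roots $\alpha_0,\dots,\alpha_{n-1}$. It remains to apply the branching rule from $\mathfrak{so}_{2n+1}$ to $\mathfrak{so}_{2n}$.
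\end{example}

\begin{example}
Let $G=E_8$, $k=2m$, $\lambda=m\omega_8$, $\mu=m\omega_1$. The centralizers have types $E_7A_1$ and $D_8$, and $\alpha=2(b-a)$ is a root. The group $H$ contains the unipotent radical of the parabolic subgroup defined by $\alpha$, and its roots orthogonal to $\alpha$ form $D_6A_1\subset E_7$. Since $I\cup J$ is the whole diagram, $F(\lambda,\mu;\nu)$ consists of all $H$-eigenvectors of weight $m\alpha$. So $\nu$ occurs exactly when $(\nu,\theta)=2m$ and the restriction of $\nu$ to $E_7$ is a spherical weight for $D_6A_1$. Using the list of these weights in \cite{Kr}, we get
\[
(m\omega_8)*(m\omega_1)=\sum_{\substack{p,q,s,t,u\geqslant0\\ 2p+4q+3s+2t+u=m}}[\,2p\omega_1+2q\omega_3+s\omega_4+t\omega_6+u\omega_8\,].
\]
\end{example}

\section{General results on complexity}

Let a compact connected group $D$ act smoothly on a connected manifold $Y$ with principal isotropy group $S$. Put $\delta(D,Y)=\dim Y/D-\rk D+\rk S$. This number does not change when $D$ is divided by the kernel of the action. If $N_y$ is the normal space to the orbit of a point $y$, then the slice theorem gives
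\begin{equation}\label{slice}
\delta(D,Y)=\delta(D_y^\circ,N_y)-\rk D+\rk D_y .
\end{equation}
Write $X=C_a\times C_b$, so that $2c(a,b)=\delta(K,X)$.

The next result is the counterpart of Panyushev's reduction for double flag varieties \cite{Pan}. Together with Theorem~\ref{growth}, it proves Theorem~\ref{main}.

\begin{theorem}\label{equal}
$c(G/H)=c(a,b)$.
\end{theorem}

\begin{proof}
Let $P=M\ltimes P_u$ be the parabolic subgroup with roots $\{\alpha\mid\alpha(b-a)\geqslant0\}$. Then $H=L\ltimes H_u$, where $L=H\cap M$ is reductive of rank $r$ and $H_u\subseteq P_u$. Put $V=\mathfrak p_u/\mathfrak h_u$ and $Z=M\times_LV$. We use two known facts (see \cite{Kn1,Pan2} and \cite[\S\S8--9]{Ti2}). First, $c(G/H)$ equals the complexity of the smooth affine $M$-variety $Z$. Second, if $S_*$ is the generic stabilizer of $M$ in $T^*Z$, then
\[
2c(Z)=2\dim Z-\dim M+\dim S_*-\rk M+\rk S_* .
\]
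Here $T^*Z=M\times_L\mathfrak n$, where
\[
\mathfrak n=\mathfrak m/\mathfrak l\oplus V\oplus V^*\simeq\bigoplus_{\beta\notin\Phi_a\cup\Phi_b}\mathfrak g_\beta .
\]
Thus $S_*$ is the generic stabilizer of $L$ in $\mathfrak n$, and
\[
2c(G/H)=\dim\mathfrak n-\dim L+\dim S_*-r+\rk S_* .
\]
The module $\mathfrak n$ is the complexification of the $(L\cap K)$-module $N=(\mathfrak k_a+\mathfrak k_b)^\perp\subseteq\mathfrak k$, and $N$ is Zariski dense in $\mathfrak n$. So the right-hand side equals $\delta(L\cap K,N)$.

At the point $(\exp2\pi ia,\exp2\pi ib)\in X$ the stabilizer is $K_a\cap K_b$, of rank $r$, and the slice is $N$. By \eqref{slice}, $2c(a,b)=\delta((K_a\cap K_b)^\circ,N)$. A root $\alpha\in\Phi_a\cap\Phi_b$ is either a root of $L$ or satisfies $\alpha(a)\ne\alpha(b)$. In the second case $\mathfrak g_\alpha$ acts trivially on $\mathfrak n$ by Lemma~\ref{overlap}. Hence $(K_a\cap K_b)^\circ$ and $L\cap K$ have the same image in $GL(N)$, and the two values of $\delta$ agree.
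\end{proof}

\begin{lemma}\label{levi}
If $K_a$ and $K_b$ are compact forms of Levi subgroups of parabolic subgroups $P$ and $Q$, then $c(a,b)=c(G/P\times G/Q)$.
\end{lemma}

\begin{proof}
Conjugate $Q$ so that it contains $B$, and $P$ so that it contains the opposite Borel subgroup. Without changing the conjugacy classes of the centralizers, take for $a$ and $b$ rational points near the origin whose centralizers are the corresponding standard Levi subgroups. Then $H=P\cap Q$ by Lemma~\ref{subalgebra}, and $G/H$ is the open orbit in $G/P\times G/Q$.
\end{proof}

A \emph{Levi subsystem} is the intersection of $\Phi$ with a linear subspace. A \emph{section} of the pair $(a,b)$ is a triple $(\Psi;\Psi_1,\Psi_2)$, where $\Psi$ is a Levi subsystem, $\Psi_1=\Psi\cap w_1\Phi_a$, $\Psi_2=\Psi\cap w_2\Phi_b$, and $w_1,w_2\in W$ are arbitrary. Its \emph{excess} is
\[
e=|\Psi^+|-\rk\Psi-|\Psi_1^+|-|\Psi_2^+| .
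\]

\begin{theorem}\label{formula}
The complexity $c(a,b)$ is the largest excess of a section. In particular, $c(a,b)=0$ if and only if $e\leqslant0$ for all sections with irreducible $\Psi$.
\end{theorem}

\begin{proof}
We use Bredon's inequality \cite[Theorem~IV.5.3]{Br}: if $N$ is a real representation of a compact connected group $D$ with maximal torus $T_D$, then $\delta(D,N)\geqslant\dim N^{T_D}$.

Given a section, let $D\subseteq K$ be the connected subgroup of rank $r$ with root system $\Psi$, and $T'$ the identity component of its center. Then $D$ is the centralizer of $T'$. The product $Y$ of the $D$-conjugacy classes of $\exp(2\pi iw_1a)$ and $\exp(2\pi iw_2b)$ is a connected component of $X^{T'}$, and every component arises in this way. We have
\[
\dim Y=2|\Psi|-|\Psi_1|-|\Psi_2|,\qquad\dim D=|\Psi|+r,\qquad\dim T'=r-\rk\Psi ,
\]
so $2e=\dim Y-\dim D+2\dim T'-r$.

For $y\in Y$ let $N_y$ be the normal space to $Ky$ in $X$. Taking $T'$-invariants shows that $N_y^{T'}$ is the normal space to $Dy$ in $Y$. Suppose that $y$ is principal for $D$. Then $D_y$ acts trivially on $N_y^{T'}$. A maximal torus of $D_y$ contains $T'$, and therefore is a maximal torus of $K_y$. By \eqref{slice} and Bredon's inequality,
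\[
2c(a,b)\geqslant\dim N_y^{T'}-r+\rk D_y=\dim Y-\dim D+\dim D_y-r+\rk D_y\geqslant2e .
\]

To obtain equality, take a point $y\in X$ that is principal for $K$, and a maximal torus $T'$ of $K_y$. After conjugation, $T'$ lies in the fixed maximal torus of $K$. Let $D$ be the centralizer of $T'$, and $Y$ the component of $X^{T'}$ through $y$. The center of $D$ fixes $y$, so its identity component is $T'$. Hence $Y$ comes from a section. By maximality of $T'$ we have $D_y^\circ=T'$, and $N_y^{T'}=N_y$ because $y$ is principal. Therefore
\[
2c(a,b)=\dim N_y-r+\dim T'=\dim Y-\dim D+2\dim T'-r=2e .
\]

Finally, the empty section has excess $0$, and the excess is additive over the irreducible components of $\Psi$, which are Levi subsystems.
\end{proof}

\begin{note}
For two Levi subgroups the inequality $c\geqslant e$ with $\Psi=\Phi$ is the dimension estimate of \cite[Lemma~3]{Pon}.
\end{note}

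Call $K_a$ \emph{symmetric} if $\mathfrak k_a$ is the fixed subalgebra of an involution of $\mathfrak k$.

\begin{lemma}\label{symmetric}
Suppose that each of $K_a$, $K_b$ is symmetric or is $U(n)\subset SO(2n+1)$. Then $c(a,b)=0$.
\end{lemma}

\begin{proof}
It is enough to show that $2|\Psi_1^+|+\rk\Psi\geqslant|\Psi^+|$ for irreducible $\Psi$. If $K_a$ is symmetric, then the left-hand side is the dimension of the fixed subalgebra of an automorphism of order at most $2$ of the simple Lie algebra of type $\Psi$. This subalgebra is spherical, which gives the inequality. For $U(n)\subset SO(2n+1)$ the same argument applies when $\Psi$ is of type $A$ and consists of long roots. For $\Psi=B_m$ both sides equal $m^2$.
\end{proof}

\section{Classical groups}

\subsection{Group $SU(n)$}

All centralizers are Levi subgroups, so Lemma~\ref{levi} and \cite{St} give the first part of Table~\ref{tab}; for the list in terms of block sizes, see \cite[Table~1]{Pon}.

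In any group, a section with $\Psi=A_{m-1}$ is described by two partitions of $m$. By Theorem~\ref{formula} for $SU(m)$, it has $e\leqslant0$ if one of the partitions is $(m)$ or if the pair occurs in the table. On the other hand, each of the pairs
\begin{equation}\label{bad}
(1,1,1;\ 1,1,1),\qquad(2,2;\ 1,1,1,1),\qquad(3,3;\ 2,2,2)
\end{equation}
has excess $1$.

In types $B$, $C$, $D$ an irreducible Levi subsystem is of one of two kinds.

\begin{itemize}
\item It is the system $B_m$, $C_m$ or $D_m$ on $m$ coordinates. Then $\Psi_1$ is obtained by lowering the ranks of the factors of $K_a$ in any way so that their sum becomes $m$. Here $|\Psi^+|-\rk\Psi$ equals $m^2-m$ in types $B$, $C$, and $m^2-2m$ in type $D$.

\item It is a system $A_{m-1}$ on $m$ signed coordinates. Then an orthogonal or symplectic factor contributes at most one part to the partition, and a unitary factor at most two parts. The total contribution of a factor is at most its rank. Every such partition occurs, provided that $m<n$ in type $D$.
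\end{itemize}

Call the largest possible number of parts the \emph{width} of $K_a$. By the first pair in \eqref{bad}, if $c=0$, then one of the two centralizers has width at most $2$. We denote it by $K_a$ in the next two subsections.

\subsection{Group $Sp(n)$}

If $n=2$ and both centralizers are tori, then $\Psi=\Phi$ has positive excess. So we may assume that $K_a$ is one of the following groups. Let $u$ be the number of unitary factors of $K_b$. Since $t-\binom t2\leqslant1$ and $t-t^2\leqslant0$ for all integers $t\geqslant0$, a section of type $C_m$ satisfies $m-|\Psi_2^+|\leqslant u$. Equality is attained by taking one coordinate from each unitary factor.

\smallskip
1. $K_a=Sp(n-1)\times Sp(1)$. Sections of type $A$ have $e\leqslant0$. For $\Psi=C_m\ne\Psi_1$ we get $e=m-2-|\Psi_2^+|$. So $c=0$ if and only if $u\leqslant2$.

\smallskip
2. $K_a=Sp(n-1)\times U(1)$. In the same way $e=m-1-|\Psi_2^+|$, and $c=0$ if and only if $u\leqslant1$.

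\smallskip
3. $K_a=Sp(p)\times Sp(q)$, $p\geqslant q\geqslant2$. By the second pair in \eqref{bad}, we may assume that $K_b$ has width at most $3$. If $K_b$ is $Sp(p')\times Sp(q')$ or $U(n)$, then Lemma~\ref{symmetric} applies. If $K_b=U(n-1)\times U(1)$, then a section of type $C_4$ has $e=12-8-3=1$.

Next let $K_b$ be $Sp(p')\times Sp(q')\times U(1)$, $Sp(n-2)\times U(1)^2$, or $Sp(n-l)\times U(l)$ with $l\leqslant3$. Each of its partitions into three parts includes a $1$, so sections of type $A$ have $e\leqslant0$. For $\Psi=C_m$ we have $|\Psi_1^+|\geqslant m^2/2$, so $e\leqslant m^2/2-m-|\Psi_2^+|$. According as the unitary factors contribute at most one, two or three coordinates, $|\Psi_2^+|$ is at least $(m-1)^2/2$, $(m-2)^2$ or $(m-3)^2+3$. Hence $e$ is at most
\[
-\tfrac12,\qquad-\tfrac12(m-2)(m-4),\qquad-\tfrac12(m-4)(m-6),
\]
respectively. These numbers are at most $1/2$ and $e$ is an integer, so $c=0$.

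There remains $K_b=Sp(n-l)\times U(l)$ with $4\leqslant l<n$. Let $q\geqslant3$. If $n-l\geqslant2$, then the third pair in \eqref{bad} occurs. If $n-l=1$, then a section of type $C_6$ has $e=30-18-11=1$. Now let $q=2$. Sections of type $A$ have $e\leqslant0$ by the table, and those with $\Psi_1=C_{m-1}C_1$ by Case~1. If $\Psi_1=C_{m-2}C_2$ and $\Psi_2$ corresponds to $Sp(s)\times U(t)$, $s+t=m$, then
\[
e=(3s-s^2)+\Bigl(3t-\tbinom t2\Bigr)-8\leqslant2+6-8=0 .
\]
So $c=0$ for $q=2$.

\smallskip
4. $K_a=U(n)$. We may assume that $K_b$ is not one of the groups $K_a$ of Cases 1--3. If $u\geqslant2$, then a section of type $C_2$ has $e=2-1-0=1$. If $u=1$ and $K_b\ne U(n)$, then the ranks in $K_b$ can be lowered to give $Sp(1)\times U(2)$ or $Sp(1)^2\times U(1)$. The resulting section of type $C_3$ has $e=6-3-2=1$. For $K_b=U(n)$, Lemma~\ref{symmetric} applies.

\subsection{Group $SO(2n+1)$}

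Let $u$ be the number of factors of $K_b$ other than the odd orthogonal one. As before, the maximum of $m-|\Psi_2^+|$ over sections of type $B_m$ equals $u$.

\smallskip
1. $K_a=SO(2n)$. Here $\Psi_1$ contains all long roots of $\Psi$, so $e\leqslant0$ for every $K_b$. In the remaining cases we assume that $K_b\ne SO(2n)$.

\smallskip
2. $K_a=SO(2n-1)\times U(1)$. Sections of type $A$ have $e\leqslant0$. For $\Psi=B_m\ne\Psi_1$ we get $e=m-1-|\Psi_2^+|$. So $c=0$ if and only if $u=1$.

\smallskip
3. $K_a=SO(2n-2)\times U(1)$. There is a section of type $B_2$ with $\Psi_1=\varnothing$ and $|\Psi_2^+|\leqslant1$: take coordinates from two different factors of $K_b$, or two coordinates from $U(n)$ if $K_b=U(n)$. Its excess is positive.

\smallskip
4. $K_a=U(n)$, or $K_a=SO(2p)\times SO(2q+1)$ with $p\geqslant2$, $q\geqslant1$. In $\Psi=B_3$ we can arrange $|\Psi_1^+|=3$. If $u\geqslant2$, or if $K_b=SO(2q'+1)\times U(l)$ with $q'\geqslant1$ and $l\geqslant2$, we can also arrange $|\Psi_2^+|\leqslant2$. Then $e\geqslant6-3-2=1$. For all other $K_b$, Lemma~\ref{symmetric} applies.

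\subsection{Group $SO(2n)$}

Pairs of Levi subgroups are covered by Lemma~\ref{levi} and \cite{St}; see also \cite[Table~2]{Pon}. The additional pair listed there for $n=4$ is obtained by triality from $(SO(6)\times U(1),U(2)^2)$.

Suppose that $K_a$ is not a Levi subgroup. Then it has two factors $SO(2p)$, $SO(2q)$ with $p,q\geqslant2$. By Lemma~\ref{symmetric}, it suffices to show that $c=0$ forces both centralizers to be symmetric.

If $K_b$ has at least three factors, then a section of type $D_3$ has $e=3-2-0=1$. If $K_b$ has two factors and one of them is $U(l)$ with $l\geqslant2$, then its ranks can be lowered to give $U(2)\times SO(4)$, $U(2)^2$ or $U(3)\times U(1)$. Together with $SO(4)^2$ this gives a section of type $D_4$ with $e\geqslant8-4-3=1$. Hence $K_b$ is symmetric.

Now suppose that $K_a$ has a third factor. If $K_b=SO(2p')\times SO(2q')$, then a section of type $D_3$ has $e=3-0-2=1$. If $K_b$ is $U(n)$ or $U(n)'$, lower $K_a$ to $SO(4)^2\times U(1)$. This gives a section of type $D_5$ with $e=15-4-10=1$. Hence $K_a$ is symmetric as well.

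This completes the proof of Theorem~\ref{classical}.

\section{Exceptional groups}

Taking $\Psi=\Phi$ in Theorem~\ref{formula}, we see that $c(a,b)=0$ implies
\begin{equation}\label{estimate}
|\Phi_a^+|+|\Phi_b^+|\geqslant|\Phi^+|-r .
\end{equation}
The right-hand side equals $4,20,30,56,112$ for $G_2,F_4,E_6,E_7,E_8$. The possible subsystems are read off from the extended Dynkin diagram.

\subsection{$G_2$}

The subsystems $A_2$, $A_1\tilde A_1$, $A_1$, $\tilde A_1$, $\varnothing$ have $3,2,1,1,0$ positive roots. Sections of rank $1$ have $e\leqslant0$, so \eqref{estimate} is also sufficient. This gives part 1) of Theorem~\ref{exceptional}.

\subsection{$F_4$}

The subsystems $B_4$ and $C_3A_1$ have $16$ and $10$ positive roots, and the others have at most $9$. So \eqref{estimate} leaves exactly the pairs in part 2). The pair $(C_3A_1,C_3A_1)$ is covered by Lemma~\ref{symmetric}.

Let $\Phi_a=B_4=\{\pm\ve_i\pm\ve_j,\pm\ve_i\}$ and $|\Phi_b^+|\geqslant4$. We must check the sections of types $A_2$, $\tilde A_2$, $B_2$, $B_3$ and $C_3$, and we may take $w_1=1$. Since $\Phi_a$ contains all long roots, $e\leqslant0$ for $A_2$, $B_2$ and $B_3$. Three short roots with zero sum cannot all have half-integer coordinates, so $\Psi_1\ne\varnothing$ and $e\leqslant0$ for $\tilde A_2$.

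A Levi subsystem of type $C_3$ is the orthogonal complement of a long root $\gamma$. It meets $B_4$ in five positive roots, so $e=1-|\Psi_2^+|$. Thus we need every long root $\gamma=\pm\ve_p\pm\ve_q$ to be orthogonal to some root of $\Phi_b$. The type of $\Phi_b$ is one of
\[
B_4,\ C_3A_1,\ B_3,\ C_3,\ A_3\tilde A_1,\ A_2\tilde A_2,\ A_3,\ B_2A_1,\ B_2,\ A_2\tilde A_1,\ \tilde A_2A_1 .
\]
Up to conjugacy it therefore contains $\tilde A_2$ or one of
\[
\{\pm\ve_1,\pm\ve_2,\pm\ve_1\pm\ve_2\},\qquad
\{\pm\ve_i\pm\ve_j\mid i<j\leqslant3\},\qquad
\{\pm(\ve_i-\ve_j),\pm\ve_4\mid i<j\leqslant3\}.
\]
For these three sets the required root is visible from the coordinates. For $\tilde A_2$, the scalar products of $\gamma$ with three short roots of zero sum belong to $\{0,\pm1\}$ and add up to $0$, so one of them vanishes. This proves part 2).

\subsection{$E_6$, $E_7$, $E_8$}

By Lemma~\ref{levi} and \cite{St} (see also \cite[Theorem~2]{Pon}), the pairs of Levi subgroups with $c=0$ are $D_5$ with $D_5$, $A_5$, $D_4$ or $A_4A_1$ in $E_6$, and $E_6$ with $E_6$, $D_6$ or $A_6$ in $E_7$.

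Suppose that $\Phi_a$ is not a Levi subsystem. Table~\ref{tabE} lists the largest subsystems, with the numbers of their positive roots.

\begin{table}[ht]
\begin{tabular}{|c|l|l|c|c|}
\hline
 & symmetric & $\theta^\perp$ & other Levi & other non-Levi\\
\hline\hline
$E_6$ & $D_5$ (20), $A_5A_1$ (16) & $A_5$ (15) & $\leqslant12$ & $\leqslant9$\\
$E_7$ & $E_6$ (36), $D_6A_1$ (31), $A_7$ (28) & $D_6$ (30) & $\leqslant21$ & $\leqslant18$\\
$E_8$ & $E_7A_1$ (64), $D_8$ (56) & $E_7$ (63) & $\leqslant42$ & $\leqslant39$\\
\hline
\end{tabular}
\medskip
\caption{root systems of centralizers in $E_6$, $E_7$, $E_8$}
\label{tabE}
\end{table}

By \eqref{estimate}, $\Phi_a$ must be symmetric, and $\Phi_b$ must be symmetric or conjugate to $\theta^\perp$. In the first case $c=0$ by Lemma~\ref{symmetric}.

In the second case let $\Psi$ be the standard Levi subsystem of type $D_4$, and $\gamma$ its highest root. The subsystem $\Phi_b$ is conjugate to $\gamma^\perp$, which contains three positive roots of $\Psi$. If $\Phi_a$ is $A_5A_1$, $D_6A_1$ or $E_7A_1$, then it is conjugate to $\gamma^\perp\cup\{\pm\gamma\}$. If $\Phi_a$ is $A_7$ or $D_8$, then it is conjugate to the set of roots of even height. Either set contains four positive roots of $\Psi$. This section has excess $12-4-4-3=1$, so $c>0$. Parts 3)--5) of Theorem~\ref{exceptional} follow.

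\begin{thebibliography}{99}

\bibitem{Be} Beauville A. \textit{Conformal blocks, fusion rules and the Verlinde formula}, Israel Math. Conf. Proc. \textbf{9} (1996), 75--96.

\bibitem{Lit} Littelmann P. \textit{On spherical double cones}, J. Algebra \textbf{166} (1994), 142--157.

\bibitem{St} Stembridge J.R. \textit{Multiplicity-free products and restrictions of Weyl characters}, Represent. Theory \textbf{7} (2003), 404--439.

\bibitem{Pan} Panyushev D.I. \textit{Complexity and rank of double cones and tensor product decompositions}, Comment. Math. Helv. \textbf{68} (1993), 455--468.

\bibitem{Pon} Ponomareva E.V. \textit{Classification of double flag varieties of complexity $0$ and $1$}, Izv. Math. \textbf{77} (2013), 998--1020.

\bibitem{AMM} Alekseev A., Malkin A., Meinrenken E. \textit{Lie group valued moment maps}, J. Differential Geom. \textbf{48} (1998), 445--495.

\bibitem{Kn2} Knop F. \textit{Classification of multiplicity free quasi-Hamiltonian manifolds}, Pure Appl. Math. Q. \textbf{20} (2024), 471--523.

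\bibitem{Pu} P\"uttmann T. \textit{Homogeneity rank and atoms of actions}, Ann. Global Anal. Geom. \textbf{22} (2002), 375--399.

\bibitem{HW} Huckleberry A.T., Wurzbacher T. \textit{Multiplicity-free complex manifolds}, Math. Ann. \textbf{286} (1990), 261--280.

\bibitem{HNOO} He X., Nishiyama K., Ochiai H., Oshima Y. \textit{On orbits in double flag varieties for symmetric pairs}, Transform. Groups \textbf{18} (2013), 1091--1136.

\bibitem{AP1} Avdeev R., Petukhov A. \textit{Branching rules related to spherical actions on flag varieties}, Algebr. Represent. Theory \textbf{23} (2020), 541--581.

\bibitem{AP2} Avdeev R., Petukhov A. \textit{Spherical actions on isotropic flag varieties and related branching rules}, Transform. Groups \textbf{26} (2021), 719--774.

\bibitem{Wa} Walton M.A. \textit{Tensor products and fusion rules}, Canad. J. Phys. \textbf{72} (1994), 527--536.

\bibitem{FF} Feingold A.J., Fredenhagen S. \textit{A new perspective on the Frenkel--Zhu fusion rule theorem}, J. Algebra \textbf{320} (2008), 2079--2100.

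\bibitem{VK} Vinberg E.B., Kimelfeld B.N. \textit{Homogeneous domains on flag manifolds and spherical subgroups of semisimple Lie groups}, Funct. Anal. Appl. \textbf{12} (1978), 168--174.

\bibitem{Ti1} Timashev D.A. \textit{Complexity of homogeneous spaces and growth of multiplicities}, Transform. Groups \textbf{9} (2004), 65--72.

\bibitem{FFFS} Felder G., Fr\"ohlich J., Fuchs J., Schweigert C. \textit{The geometry of WZW branes}, J. Geom. Phys. \textbf{34} (2000), 162--190.

\bibitem{Kr} Kr\"amer M. \textit{Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen}, Compositio Math. \textbf{38} (1979), 129--153.

\bibitem{Kn1} Knop F. \textit{Weylgruppe und Momentabbildung}, Invent. Math. \textbf{99} (1990), 1--23.

\bibitem{Pan2} Panyushev D.I. \textit{Complexity and rank of actions in invariant theory}, J. Math. Sci. \textbf{95} (1999), 1925--1985.

\bibitem{Ti2} Timashev D.A. \textit{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci., vol. 138, Springer, Heidelberg, 2011.

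\bibitem{Br} Bredon G.E. \textit{Introduction to compact transformation groups}, Academic Press, New York, 1972.

\end{thebibliography}
\end{document}
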